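\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\loc}{^{\mathrm{loc}}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mac}{\mathrm{mac}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
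\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\UUU}{\mathfrak{u}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\Fn}{\Fun^{\triangleleft}}
\newcommand{\Fb}{\Fun^{\diamond}}
\newcommand{\Sn}{\Fun^{\triangleleft}_{\diamond}}
\newcommand{\Sb}{\Fun^{\diamond}_{\diamond}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\jjj}{\mathcal{J}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\ppp}{\mathcal{P}}
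\newcommand{\rrr}{\mathcal{R}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\www}{\mathcal{W}}

\title{Bisheaves, topological Hochschild cohomology and square-zero extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the absolute Hochschild cohomology of Kaledin and Lowen with topological Hochschild cohomology, for every exact category, and we extend their linear comparison theorem from fields to all commutative rings. The absolute theory has an $E_2$-structure, which in general is not $\Z$-linear, and in degree two it classifies all square-zero extensions of small abelian categories and of Grothendieck categories.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomology of an algebra $A$ over a field has three descriptions. It consists of $\Ext$'s in an abelian category, that of bimodules. It consists of the derived endomorphisms of the identity functor of $D(A)$, which accounts for the Gerstenhaber bracket. And in degree two, it classifies square-zero extensions. For a ring with no ground field, the same picture holds for Mac Lane cohomology. Jibladze and Pirashvili \cite{JP} expressed it as $\Ext$'s between non-additive functors, and the comparison with topological Hochschild theory goes back to \cite{PW}; see also \cite{HR}.

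\medskip

Kaledin and Lowen \cite{KL} extended the first description to a small exact category $\ccc$. They consider bifunctors on $\ccc\op\times\ccc$ which are sheaves in both variables, among them $I=\ccc(-,-)$. Over a field, they prove that Keller's Hochschild complex $\CC_{\ex}(\ccc)$ is $\RHom(I,I)$ in the category $\Sb$ of bilinear bisheaves \cite[Theorem 4.5]{KL}. Without a ground field, they define a Mac Lane complex $\CC_{\mac,\ex}(\ccc)$ and prove that it is $\RHom(I,I)$ in the category $\Sn$ of bisheaves additive in the first variable only \cite[Theorem 4.14]{KL}. The other two descriptions are left open in \cite[\S 5]{KL}. The authors expect their absolute theory to be the correct one, do not know whether it has a bracket, suspect that the relevant tensor structure has no dg model, and propose a formula for the class of a square-zero extension.

The closest later work we know of is by Kaledin. In \cite{K1} he treats square-zero extensions of rings by means of endofunctors, and points out the lack of such a theory for abelian categories. In \cite{K2} he shows, for finitely presentable abelian categories, that bounded below complexes of sheaves with additive cohomology act on bounded below derived categories. He leaves aside the comparison with enhanced functor categories, which he expects to be routine in that setting, as well as higher structures and deformations. For deformations he mentions a joint project with Booth and Lowen, whose results we have not seen. Flat deformations of abelian categories over a ground ring were treated earlier in \cite{LV1,LV2}.

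\medskip

In this paper we strengthen both comparison theorems and settle these four points. For arbitrary small exact categories $\aaa$ and $\bbb$, we embed the unbounded derived category of complexes in $\Sn$ with additive cohomology into the $\infty$-category of colimit preserving functors $\Ind D^b(\aaa)\to\Ind D^b(\bbb)$, and we determine the image (Theorem \ref{absolute}). It follows that $\CC_{\mac,\ex}(\ccc)$ is the topological Hochschild cohomology of $D^b(\ccc)$. Over an arbitrary commutative ring, we find the necessary and sufficient condition for $\Sb$ to give the correct bounded below bimodule category (Theorem \ref{linear}). A larger abelian category gives it without any condition (Theorem \ref{dg}).

Mac Lane cohomology is therefore derived invariant and has a Gerstenhaber bracket, coming from an $E_2$-structure. Although the complex itself is $\Z$-linear, already for $\Fp$-vector spaces neither this $E_2$-structure nor the tensor structure behind it can be made $\Z$-linear (Theorem \ref{nonlinear}).

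Finally, for every small abelian category $\ccc$ and every biadditive bisheaf $T$, we prove that the formula proposed in \cite{KL}, in its dual form, defines a bijection
$$\{\text{square-zero extensions of $\ccc$ by $T$}\}/\!\sim\ \ \cong\ \ \Ext^2_{\Sn(\ccc\op\times\ccc)}(T,I)$$
(Theorem \ref{small}). There is a parallel result for all Grothendieck categories (Theorem \ref{groth}). Neither requires flatness, a ground ring or projective objects.

\medskip

The paper is organized as follows. Section \ref{sec.bim} sets up derived bimodules and their sheafification, over a ring and over the sphere at the same time. Section \ref{sec.coh} contains the comparison theorems and the results on higher structures. Section \ref{sec.sq} deals with square-zero extensions. In Section \ref{sec.disc} we indicate the limits of what is proved.

\section{Derived bimodule categories}\label{sec.bim}

In this section we describe functors between derived categories of exact categories as bimodules, and we relate them to bisheaves. Derived categories are stable $\infty$-categories in the sense of \cite{HA}, graded cohomologically; $\RHom$ is a mapping spectrum and $\Hom$ is its $H^0$. Large categories are regarded as small ones in a bigger universe. Statements of \cite{KL} are numbered as in the arXiv version.

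\subsection{Bisheaves}\label{parbisheaves}
Let $R$ be either a commutative ring $k$ or the sphere spectrum $\Sph$; in the second case put $k=\Z$. Let $\aaa$, $\bbb$, $\ccc$ be small $k$-linear exact categories. We write $\Mod(\ccc)$ for the additive functors $\ccc\op\to\Ab$, $\Lex(\ccc)$ for the left exact ones, and $\iota:\ccc\to\Lex(\ccc)$ for the Yoneda embedding.

Among the bifunctors $F:\bbb\op\times\aaa\to\Ab$, let $\Fn$ consist of those which are additive in the variable $B\in\bbb$, and let $\Fb$ consist of the $k$-bilinear ones. A \emph{cover} $(B',A')$ of $(B,A)$ is a deflation $B'\to B$ together with an inflation $A\to A'$. A bifunctor $F$ is \emph{weakly effaceable} if every element of every $F(B,A)$ is killed by some cover. By \cite[Proposition 2.22]{KL}, such bifunctors form a localizing subcategory of $\Fn$ and of $\Fb$, and the quotients are the categories $\Sn$ and $\Sb$ of \emph{bisheaves}, that is, sheaves in both variables. A bilinear bifunctor is a bisheaf if and only if it is left exact in each variable. We denote sheafification by $a$ and the inclusion by $i$.

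For any quotient of a Grothendieck category by a localizing subcategory $\www$, the derived right adjoint $Ri$ is fully faithful \cite[Proposition 3.2]{KL}. Its image is thus the right orthogonal of the complexes with cohomology in $\www$.

\subsection{Cohomological bimodules}
Let $\ppp_R$ be the derived category of modules over the derived tensor product $\aaa\op\otimes_R\bbb$. For $R=\Sph$, these are the functors $\bbb\op\times\aaa\to\Sp$ preserving finite direct sums in each variable. The pointwise t-structure on $\ppp_R$ has heart $\Fb$, and evaluation at $(B,A)$ is corepresented by
$$h^{B,A}(Y,X)=\bbb(Y,B)\otimes_R\aaa(A,X)\qquad\text{(derived tensor product)}.$$
Call $K\in\ppp_R$ \emph{cohomological} if it takes conflations in either variable to fibre sequences. Let $\Bim_R\subseteq\ppp_R$ be the full subcategory of such objects, and $\Bim_R^+$ that of the bounded below ones.

By Morita theory, $\ppp_R$ is the category $\Fun^L_R(D(\Mod(\aaa)),D(\Mod(\bbb)))$ of $R$-linear colimit preserving functors. We have $D(\Mod(\aaa))=\Ind K^b(\aaa)$, and bounded acyclic complexes are iterated extensions of shifted conflations. So $\Ind D^b(\aaa)$ is the quotient of $D(\Mod(\aaa))$ by the localizing subcategory generated by the conflations. The right adjoint of the quotient functor preserves colimits, and its image consists of the modules taking conflations to fibre sequences. Using this for both $\aaa$ and $\bbb$, we get
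$$\Bim_R\simeq\Fun^L_R(\Ind D^b(\aaa),\Ind D^b(\bbb)).$$
This is a form of the universal property of $D^b$ established in \cite{BCKW}; see also \cite{NW}. For $\aaa=\bbb=\ccc$, the identity functor corresponds to $\Delta(B,A)=\RHom_{D^b(\ccc)}(B,A)$. We put
$$\CC(\ccc/R)=\RHom_{\ppp_R}(\Delta,\Delta).$$
For $R=\Sph$ this is, by definition, the topological Hochschild cohomology of $D^b(\ccc)$. For $R=k$ it is the Hochschild--Shukla complex $\CC_{\ex}(\ccc)$ of the dg category $D^b(\ccc)$, by \cite{Toen}.

\subsection{Local bimodules}
Let $\nnn\subseteq\ppp_R$ consist of the $K$ with $aH^nK=0$ for all $n$. Being the kernel of an accessible functor, $\nnn$ is accessible, and it is stable and closed under colimits. Hence there is a Bousfield localization $K\to LK$ with kernel $\nnn$. Its image $\ppp_R\loc=\nnn^{\perp}$ consists of the \emph{local} objects. The next statement is a two-variable version of \cite[Proposition 3.5]{KL}, with no flatness assumption.

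\begin{proposition}\label{local}
\begin{enumerate}
\item If $aH^nK=0$ for $n<m$, then $H^nLK=0$ for $n<m$.
\item Local objects are cohomological.
\item A bounded below $K$ is local if and only if it is cohomological, if and only if $\RHom(W,K)=0$ for all weakly effaceable $W\in\Fb$.
\item The category $\ppp_R\loc$ has a right complete t-structure with cohomology functors $aH^n$, heart $\Sb$ and bounded below part $\Bim_R^+$.
\item For $\aaa=\bbb=\ccc$ we have $LI\simeq\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The object $\tau_{<m}LK$ lies in $\nnn$, so its map to $LK$ is zero. This map is bijective on $H^n$ for $n<m$.

(2) Let $B_0\to B_1\to B_2$ be a conflation. The cokernel $V$ of $\bbb(-,B_1)\to\bbb(-,B_2)$ is weakly effaceable, and the total cofibre of $h^{B_0,A}\to h^{B_1,A}\to h^{B_2,A}$ is $(Y,X)\mapsto V(Y)\otimes_R\aaa(A,X)$. Every cohomology class of this object comes from a finitely generated submodule of $V(Y)$, and such a submodule is killed by a single deflation $Y'\to Y$. So the total cofibre lies in $\nnn$. Mapping into a local object gives the claim in the first variable, and the second is symmetric.

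(3) Local objects have both properties. Conversely, let $K$ have one of them. Then so does the cone $C\in\nnn$ of $K\to LK$, which is bounded below by (1). Suppose that $C\neq0$, and let $H=H^nC$ be its lowest nonzero cohomology; it is weakly effaceable. If $C$ is cohomological, then $H$ is left exact in each variable, so $H=aH=0$. In the other case the map $H[-n]\to C$ vanishes, and again $H=0$.

(4) If $K$ and $K'$ are local, with $aH^{>0}K=0$ and $aH^{\leq0}K'=0$, then $K=L\tau_{\leq0}K$, and (1) gives $\Hom(K,K')=\Hom(\tau_{\leq0}K,K')=0$. Truncation triangles are obtained by applying $L$ to those of $\ppp_R$. For $K$ in the heart, $H^0K$ is a bisheaf by (1) and (2), and $K=LH^0K$. For bisheaves $F$ and $G$ we have $H^0LG=G$ and $\Hom(LF,LG)=\Hom(F,G)$. The functors $aH^n$ preserve coproducts and are jointly conservative, which gives right completeness by the dual of \cite[Proposition 1.2.1.19]{HA}. The last claim follows from (1) and (3).

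(5) By \cite[Proposition 2.19]{KL}, $H^n\Delta(B,A)=\Ext^n_{\Lex(\ccc)}(\iota B,\iota A)$. This is zero for $n<0$ and $I$ for $n=0$. For $n>0$ it is weakly effaceable in $B$, since an injective resolution of $\iota A$ is exact as a complex of sheaves. By (3), $\Delta$ is local.
\end{proof}

We will also use the following standard d\'evissage.

\begin{lemma}\label{devissage}
Let $\Phi:\sss^+\to\ttt^+$ be a t-exact functor between the bounded below parts of stable $\infty$-categories with right complete t-structures. Suppose that $\Phi$ is an equivalence on hearts, and is bijective on $\Hom(F,G[n])$ for all $F$, $G$ in the heart and all $n$. Then $\Phi$ is an equivalence.
\end{lemma}

\begin{proof}
Induction on the amplitude gives $\sss^{[m,n]}\simeq\ttt^{[m,n]}$. By right completeness, $\sss^{\geq m}=\lim_n\sss^{[m,n]}$, and likewise for $\ttt$.
\end{proof}

\section{Cohomology of exact categories}\label{sec.coh}

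We now compare $\Bim_R$ with derived categories of bisheaves, first over the sphere (Theorem \ref{absolute}) and then over a ring (Theorems \ref{linear} and \ref{dg}). After that we turn to Grothendieck categories (Theorem \ref{large}) and to tensor structures (Theorem \ref{nonlinear}).

\subsection{Mac Lane cohomology and spectral bimodules}
Let $R=\Sph$. For a small category $\UUU$ and a Grothendieck category $\ddd$, we have $D(\Fun(\UUU,\ddd))\simeq\Fun(\UUU,D(\ddd))$ by \cite[Proposition 1.3.4.25]{HA}. So $D(\Fn)=\Fun(\aaa,D(\Mod(\bbb)))$ is the category of functors $\bbb\op\times\aaa\to\Sp$ which are additive in the first variable. It contains $\ppp_{\Sph}$ as the full subcategory of complexes with biadditive cohomology.

The point to be proved is that derived sheafification respects this subcategory; compare \cite[\S 2]{Pst} for sheaves in one variable. Put $(dF)(B,A)=F(B,A\oplus A)$, and let $\gamma_F:F\oplus F\to dF$ be induced by the two injections.

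\begin{lemma}\label{doubling}
A bifunctor $F\in\Fn$ is biadditive if and only if $\gamma_F$ is invertible. The exact functor $d$ commutes with sheafification, and it preserves the image of $Ri:D(\Sn)\to D(\Fn)$.
\end{lemma}

\begin{proof}
The map $F(B,A_1)\oplus F(B,A_2)\to F(B,A_1\oplus A_2)$ is a retract of $\gamma_F(B,A_1\oplus A_2)$. This proves the first claim.

Next we check that $dW$ is weakly effaceable if $W$ is. Let $\xi\in W(B,A\oplus A)$ be killed by a deflation $B'\to B$ and an inflation $u:A\oplus A\to Z$. Let $A\to Z_1$ and $A\to Z_2$ be the pushouts of $u$ along the two projections, and consider the inflation $v:A\to A'=Z_1\sqcup_AZ_2$. The two maps $Z\to Z_j\to A'$ define a factorization of $v\oplus v$ through $u$. Hence $\xi$ dies in $W(B',A'\oplus A')$.

The functor $A\mapsto A\oplus A$ is adjoint to itself, and so is $d$. Since $d$ preserves weakly effaceable bifunctors, it preserves their right orthogonal, both in $\Fn$ and in $D(\Fn)$. The remaining claims follow.
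\end{proof}

Let $D_{\add}(\Sn)\subseteq D(\Sn)$ be the full subcategory of complexes whose cohomology sheaves are biadditive.

\begin{theorem}\label{absolute}
For all small exact categories $\aaa$ and $\bbb$, the functor $Ri$ identifies $D_{\add}(\Sn)$ with $\ppp_{\Sph}\loc$. Thus it is a full embedding
$$D_{\add}(\Sn)\lra\Bim_{\Sph}\simeq\Fun^L(\Ind D^b(\aaa),\Ind D^b(\bbb)),$$
whose left adjoint kills precisely the bimodules with weakly effaceable cohomology. It restricts to an equivalence $D^+_{\add}(\Sn)\simeq\Bim_{\Sph}^+$.
\end{theorem}

\begin{proof}
Let $X\in D_{\add}(\Sn)$ and $K=RiX$. By Lemma \ref{doubling}, the cone of $\gamma_K$ lies in the image of $Ri$. It is killed by $a$, because $aH^n(\gamma_K)=\gamma_{H^nX}$ is invertible. So the cone is zero and $K\in\ppp_{\Sph}$. Clearly $K$ is local.

Conversely, let $K\in\ppp_{\Sph}$. By the same lemma, $aK\in D_{\add}(\Sn)$. So $Ri(aK)$ is a local object of $\ppp_{\Sph}$, and the cone of $K\to Ri(aK)$ lies in $\nnn$. Therefore $Ri(aK)=LK$, and every local object is in the image. The rest follows from Proposition \ref{local}.
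\end{proof}

Recall that $\CC_{\mac,\ex}(\ccc)$ is defined in \cite{KL} as $\RHom_{\Fun(\ccc,\Lex(\ccc))}(\iota,\iota)$, where the functors need not be additive. We denote its cohomology by $HML^*(\ccc)$.

\begin{corollary}\label{thh}
There are equivalences of ring spectra
$$\CC_{\mac,\ex}(\ccc)\simeq\RHom_{\Sn}(I,I)\simeq\CC(\ccc/\Sph).$$
Moreover, $\RHom_{\Sn}(T,I)\simeq\RHom_{\Fun(\ccc,\Lex(\ccc))}(T,\iota)$ for every $T\in\Sn$.
\end{corollary}

\begin{proof}
We have $Ri(I)=LI=\Delta$. The object $\Delta$ is also the image of $\iota$ under the fully faithful right adjoint $\Fun(\ccc,D(\Lex(\ccc)))\to D(\Fn)$. So all three ring spectra are $\RHom(\Delta,\Delta)$. By adjunction, both sides of the last formula are $\RHom_{D(\Fn)}(T,\Delta)$.
\end{proof}

\begin{example}\label{unbounded}
The embedding of Theorem \ref{absolute} need not be an equivalence. Let $\aaa$ consist of the free abelian groups of finite rank, and $\bbb$ of the finite modules over $\Lambda=\Fp[\epsilon]/\epsilon^2$. Let $N$ be the acyclic complex with $\Lambda$ in every degree and differential $\epsilon$. Then $K(B,A)=\Hom_\Lambda(B,N)\otimes A$ is cohomological and nonzero. It is acyclic for free $B$, so it lies in $\nnn$.
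\end{example}

\subsection{Shukla cohomology and bilinear bisheaves}
Let $R=k$ be any commutative ring. Restriction of scalars $D(\Fb)\to\ppp_k$, followed by $L$, kills the complexes with weakly effaceable cohomology. It therefore induces a t-exact functor
$$\Phi:D^+(\Sb)\lra\Bim_k^+,$$
which is the identity on hearts. Consider the bifunctors $T_n^{B,A}=H^{-n}h^{B,A}$, given by
$$T_n^{B,A}(Y,X)=\Tor^k_n(\bbb(Y,B),\aaa(A,X)).$$

\begin{theorem}\label{linear}
The functor $\Phi$ is an equivalence if and only if the following holds:
\begin{itemize}
\item[(T)] for all $(B,A)$ and $n>0$, there is a cover $(B',A')$ such that the image of $T_n^{B',A'}\to T_n^{B,A}$ is weakly effaceable.
\end{itemize}
If {\rm (T)} holds for $\aaa=\bbb=\ccc$, then $\CC_{\ex}(\ccc)\simeq\RHom_{\Sb}(I,I)$.
\end{theorem}

\begin{proof}
For $F\in\Sb$, the functor $\Phi$ gives a morphism of $\delta$-functors $\Ext^n(F,G)\to\Hom(F,LG[n])$ in the variable $G$, which is bijective for $n=0$. By Lemma \ref{devissage}, $\Phi$ is an equivalence if and only if
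\begin{equation}\label{vanish}
\Hom(F,LJ[n])=0\quad\text{for all $F\in\Sb$, all injective $J\in\Sb$ and all $n>0$.}
\end{equation}

For $J$ injective, Brown representability gives $Q_J\in\ppp_k$ with $\Hom(K,Q_J)=\Hom(aH^0K,J)$. This object is local, and
$$H^nQ_J(B,A)=\Hom(aT_n^{B,A},J).$$
In particular $H^{<0}Q_J=0$ and $H^0Q_J=J$, so there is a map $LJ\to Q_J$. It is invertible if and only if $H^nQ_J$ is weakly effaceable for all $n>0$. This holds for every $J$ if (T) does. Conversely, if it holds for every $J$, we obtain (T) by effacing an embedding of $aT_n^{B,A}$ into an injective. It remains to see that \eqref{vanish} is equivalent to the invertibility of all the maps $LJ\to Q_J$.

We have $\Hom(F,Q_J[n])=0$ for $n\neq0$, which gives one implication. Now assume \eqref{vanish}, and suppose that the cone $C$ of $LJ\to Q_J$ is nonzero. It is local and bounded below, so its lowest nonzero cohomology $N=H^nC$ is a bisheaf, and $n>0$. In the exact sequence
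$$\Hom(N,Q_J[n])\lra\Hom(N,C[n])\lra\Hom(N,LJ[n+1])$$
the outer terms vanish, while the middle one is $\Hom(N,N)\neq0$. This is a contradiction. The last claim follows from $\Phi(I)=\Delta$.
\end{proof}

\begin{examples}
\begin{enumerate}
\item Suppose that every $B\in\bbb$ admits a deflation $B'\to B$ such that every $Y$ admits a deflation $Y'\to Y$ with $\bbb(Y',B')$ flat over $k$. Then $T_n^{B',A}$ is weakly effaceable for $n>0$, and (T) holds. Over a field this is automatic, and we recover \cite[Theorem 4.5]{KL}. It also holds for finitely generated modules over a noetherian $k$-flat algebra: take $B'$ and $Y'$ free. It holds for coherent sheaves on a flat projective scheme over a noetherian $k$: take $B'=\ooo(-m)^r$ and $Y'=\ooo(-l)^s$ with $l\gg m$.
\item Let $k=\Z$, and let $\ccc$ consist of the finite dimensional $\Fp$-vector spaces. Then $\Sb$ is semisimple, whereas
\begin{equation}\label{shukla}
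H^*\CC_{\ex}(\ccc)=\Ext^*_{\Fp\otimes^L_{\Z}\Fp}(\Fp,\Fp)=\Fp[x],\qquad\deg x=2,
\end{equation}
because $\Fp\otimes^L_{\Z}\Fp$ is an exterior algebra on a class of degree $-1$. So in general the category $\Sb$ has to be replaced.
\end{enumerate}
\end{examples}

\subsection{Shukla cohomology and dg bisheaves}
Choose a $k$-cofibrant dg resolution $\bar\aaa\to\aaa$ with the same objects, concentrated in degrees $\leq0$. Put $\rrr=\bar\aaa\op\otimes_k\bbb$, so that $\ppp_k=D(\rrr)$. Let $\mmm$ be the Grothendieck category of dg $\rrr$-modules concentrated in degrees $\geq0$, with closed maps of degree zero. The modules concentrated in degree zero form a localizing subcategory, namely $\Fb$. So the weakly effaceable objects of $\Fb$ form a localizing subcategory $\www$ of $\mmm$. We put
$$\eee=\mmm/\www.$$
This Grothendieck category contains $\Sb$ as a Serre subcategory, in the same way as $\Sn$ contains the biadditive bisheaves. The proof below rests on the classical fact that the cohomology of a non-negatively graded complex is the derived functor of its $0$-cocycles.

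\begin{theorem}\label{dg}
For every commutative ring $k$ and all $\aaa$ and $\bbb$, the full subcategory of $D^+(\eee)$ of complexes with cohomology in $\Sb$ is equivalent to $\Bim_k^+$. For $\aaa=\bbb=\ccc$ we have
$$\CC_{\ex}(\ccc)\simeq\RHom_{\eee}(I,I).$$
\end{theorem}

\begin{proof}
Taking total complexes gives a functor $\Tot:D^+(\mmm)\to\ppp_k^+$. It is left t-exact and is the identity on $\Fb$. Hence it is t-exact on the subcategory $D^+_{\diamond}(\mmm)$ of complexes with cohomology in $\Fb$.

Fix $F\in\Fb$ and consider the $\delta$-functor $N\mapsto\Hom_{\ppp_k}(F,N[n])$ on $\mmm$. In degree zero it is $\Hom(F,Z^0N)=\Hom_{\mmm}(F,N)$. We claim that it is effaceable in positive degrees. Let $D_0$ be $\Q/\Z$ in degree $0$, and for $m\geq1$ let $D_m$ be the contractible complex $\Q/\Z\to\Q/\Z$ in degrees $m-1$ and $m$. For $r\in\rrr$, the dg module $E_{r,m}=\Hom_{\Z}(\rrr(r,-),D_m)$ lies in $\mmm$, where it represents the functor $N\mapsto\Hom_{\Z}(N^m(r),\Q/\Z)$. So every $N$ embeds into a product of such modules. Since $\RHom_{\ppp_k}(F,E_{r,m})=\Hom_{\Z}(F(r),D_m)$ has no cohomology in positive degrees, the claim follows. Thus $\Ext^n_{\mmm}(F,N)=\Hom_{\ppp_k}(F,N[n])$, and Lemma \ref{devissage} gives
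$$\Tot:D^+_{\diamond}(\mmm)\simeq\ppp_k^+.$$

The functor $Ri$ identifies $D^+(\eee)$ with the objects $K\in D^+(\mmm)$ such that $\RHom(W,K)=0$ for all $W\in\www$; this is shown as in Proposition \ref{local}(3). As $\Fb$ is a Serre subcategory containing $\www$, a complex $X$ has cohomology in $\Sb$ if and only if $RiX\in D^+_{\diamond}(\mmm)$. By Proposition \ref{local}(3), $\Tot$ identifies these objects $RiX$ with $\Bim_k^+$. It takes $Ri(I)$ to $LI=\Delta$.
\end{proof}

\subsection{Large functor categories}
Let $\ddd$ be a Grothendieck category and $\jjj\subseteq\ddd$ the full subcategory of injectives. Let $\Fun(\ddd,\ddd)$ be the abelian category of all endofunctors, with Yoneda $\Ext$'s. For an endofunctor $F$, let $H^*(\jjj,F)$ be the cohomology of the category $\jjj$ with coefficients in the bifunctor $\Hom(F-,-)$ \cite{BW}. It is computed by the usual complex with terms
$$\prod_{E_0\to\dots\to E_n}\Hom(FE_0,E_n).$$
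Mapping spectra in functor categories are ends \cite[\S 5]{GHN}, and $\RHom(FE_0,E_n)$ is discrete by injectivity. So this complex computes $\RHom_{\Fun(\jjj,D(\ddd))}(F,1)$, where $1$ is the inclusion. We obtain maps
\begin{equation}\label{toBW}
\Ext^n_{\Fun(\ddd,\ddd)}(F,1)\lra H^n(\jjj,F),
\end{equation}
compatible up to sign with the connecting maps in the variable $F$.

\begin{proposition}\label{kan}
Suppose that $\ddd$ is locally $\kappa$-presentable and that $T:\ddd\to\ddd$ preserves $\kappa$-filtered colimits. Let $\UUU\subseteq\ddd$ consist of the $\kappa$-presentable objects. Then restriction gives isomorphisms
$$\Ext^n_{\Fun(\UUU,\ddd)}(T,1)\cong\Ext^n_{\Fun(\ddd,\ddd)}(T,1)\cong H^n(\jjj,T).$$
\end{proposition}

\begin{proof}
Left Kan extension from $\UUU$ to $\ddd$ is given by $\kappa$-filtered colimits, so it is exact and takes $T|_{\UUU}$ to $T$. An adjunction between exact functors passes to $\Ext$'s, which gives the first isomorphism. The embedding $\ddd\to D(\ddd)$ preserves filtered colimits, so $T$ is also the left Kan extension of $T|_{\UUU}$ as a functor to $D(\ddd)$. Hence both groups equal $\Hom_{\Fun(\ddd,D(\ddd))}(T,1[n])$.

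It now suffices to show that $1:\ddd\to D(\ddd)$ is the right Kan extension of its restriction to $\jjj$. For $X\in\ddd$, let $X\to E^\bullet$ be the cosimplicial object associated to an injective resolution. Its limit in $D(\ddd)$ is $X$. For $E\in\jjj$, the simplicial abelian group $\Hom(E^\bullet,E)$ is a resolution of $\Hom(X,E)$. So for every map $X\to E$, the simplicial set of its extensions to $E^\bullet$ is contractible. By Quillen's Theorem A, the diagram $E^\bullet$ is coinitial in the category of maps from $X$ to injectives, as required.
\end{proof}

The following is an absolute counterpart of \cite[Theorem 4.6]{KL}, which concerns linear functors over a field.

\begin{theorem}\label{large}
For every Grothendieck category $\ddd$, the ring $\Ext^*_{\Fun(\ddd,\ddd)}(1,1)$ is the topological Hochschild cohomology of $D(\ddd)$, that is, the cohomology of $\RHom(1,1)$ in $\Fun^L(D(\ddd),D(\ddd))$. For $\ddd=\Lex(\ccc)$ it is $HML^*(\ccc)$.
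\end{theorem}

\begin{proof}
Let $\UUU\subseteq\ddd$ be a small full additive subcategory of generators. By the Gabriel--Popescu theorem and \S\ref{parbisheaves}, $D(\ddd)$ is a Bousfield localization of $D(\Mod(\UUU))$. The latter is the localization of $\Fun(\UUU\op,\Sp)$ onto the additive functors. Since $\Fun(\UUU\op,\Sp)$ is the free presentable stable $\infty$-category on $\UUU$, restriction $\Fun^L(D(\ddd),D(\ddd))\to\Fun(\UUU,D(\ddd))$ is fully faithful. So the topological Hochschild cohomology of $D(\ddd)$ is $\Ext^*_{\Fun(\UUU,\ddd)}(1,1)$. Now take $\UUU$ as in Proposition \ref{kan} for the first claim, and $\UUU=\ccc$ for the second.
\end{proof}

\subsection{Tensor structures}
The endomorphisms of the unit of a presentably monoidal stable $\infty$-category form an $E_2$-ring. This construction is right adjoint to taking modules over an $E_2$-ring \cite[\S 4.8.5]{HA}. We apply it to the category $\End(\ttt)=\Fun^L(\ttt,\ttt)$ with the composition product.

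\begin{corollary}\label{bracket}
For every small exact category $\ccc$, the ring spectrum $\CC_{\mac,\ex}(\ccc)$ has a canonical $E_2$-structure, which depends only on the $\infty$-category $D^b(\ccc)$. It makes $HML^*(\ccc)$ a Gerstenhaber algebra.
\end{corollary}

\begin{proof}
The first claim follows from Corollary \ref{thh} with $\ttt=\Ind D^b(\ccc)$. The stable homotopy operad of $E_2$ then acts on $HML^*(\ccc)$. The positive stable stems act by zero, since the underlying spectrum is a $\Z$-module. The suspension spectra of the spaces $E_2(n)$ are wedges of spheres, so the action factors through the homology of $E_2$. This is the Gerstenhaber operad \cite{Cohen}.
\end{proof}

Now let $\ccc$ be the category of finite dimensional $\Fp$-vector spaces. All covers split, so $\nnn=0$, and Theorem \ref{absolute} gives $D_{\add}(\Sn)\simeq\End(D(\Fp))$. This is the monoidal category discussed in \cite[\S 5]{KL}. By Franjou, Lannes and Schwartz \cite{FLS},
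\begin{equation}\label{fls}
HML^*(\ccc)=\Fp[e_0,e_1,\dots]/(e_0^p,e_1^p,\dots),\qquad\deg e_j=2p^j.
\end{equation}
By a \emph{$\Z$-linear monoidal category} we mean an algebra in $D(\Z)$-modules in presentable $\infty$-categories. This is the structure provided by a monoidal dg enhancement.

\begin{theorem}\label{nonlinear}
Let $\ooo$ be a $\Z$-linear monoidal category, and $\Psi:\ooo\to\End(D(\Fp))$ a monoidal colimit preserving functor. Then the induced map
$$\Ext^{2p}_{\ooo}(1,1)\lra HML^{2p}(\ccc)\cong\Fp$$
is zero. Consequently, the monoidal $\infty$-category $\End(D(\Fp))$ has no $\Z$-linear refinement, and the $E_2$-ring $\CC_{\mac,\ex}(\ccc)$ does not underlie an $E_2$-algebra over $\Z$.
\end{theorem}

\begin{proof}
The functor $\Psi$ makes $D(\Fp)$ a left $\ooo$-module. Since $\ooo$ is an algebra over $D(\Z)$, left $\ooo$-modules are the same as left $\ooo$-modules in $D(\Z)$-modules. Thus $D(\Fp)$ acquires a $\Z$-linear structure for which $\Psi$ factors through $\Fun^L_{\Z}(D(\Fp),D(\Fp))$. For this structure, the endomorphism $\Z$-algebra of the compact generator $\Fp$ is discrete, so it is the ring $\Fp$. By Morita theory, the structure is equivalent to the standard one. By \eqref{shukla}, the map $\Ext^*_{\ooo}(1,1)\to HML^*(\ccc)$ therefore factors through a ring homomorphism $\Fp[x]\to HML^*(\ccc)$. By \eqref{fls}, it takes $x$ to a multiple of $e_0$, and hence $x^p$ to zero.

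For the first consequence, take $\Psi$ to be the identity. For the second, suppose that $Z=\CC_{\mac,\ex}(\ccc)$ underlies an $E_2$-algebra over $\Z$. Then $Z$-modules form a $\Z$-linear monoidal category $\ooo$. The counit of the adjunction above is a functor $\Psi$ which is bijective on $\Ext^*(1,1)$, a contradiction.
\end{proof}

\section{Square-zero extensions}\label{sec.sq}

In this section we classify square-zero extensions, first of Grothendieck categories (Theorem \ref{groth}) and then of small abelian categories (Theorem \ref{small}). As in \cite{LV1}, we pass to the categories of injectives. There we can use the linear extensions of Baues and Wirsching \cite{BW}, which were applied to projective modules in \cite{JP}.

\subsection{The class of an extension}

\begin{definition}
A \emph{square-zero extension} of an abelian category $\ddd$ is an exact full embedding $i_*:\ddd\to\ddd'$ into an abelian category, such that $\ddd$ is closed under subobjects and quotients in $\ddd'$, and every object of $\ddd'$ is an extension of two objects of $\ddd$. For small $\ddd$, we require $\ddd'$ to be small. For Grothendieck $\ddd$, we require $\ddd'$ to be Grothendieck and $\ddd$ to be closed under coproducts.
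\end{definition}

The basic example is restriction of scalars along a surjection of rings whose kernel has square zero. In the Grothendieck case, $i_*$ has a right adjoint $i^!$, which takes $Y$ to its largest subobject in $\ddd$. Note that $Y/i^!Y\in\ddd$, and that $i^!Y$ is essential in $Y$. The \emph{tangent functor} is
$$R^1i^!\circ i_*:\ddd\lra\ddd.$$
It is left exact, because $i^!i_*=1$ is exact. It is accessible, because $Ri^!$ is a right adjoint between presentable $\infty$-categories.

An \emph{extension by $T$} is a square-zero extension with an isomorphism between $T$ and its tangent functor. Two of them are \emph{equivalent} if there is an equivalence $\Theta$ between them and an isomorphism $\Theta i_*\cong i_*$, such that the induced automorphism of $T$ is the identity.

Choose a functorial embedding $X\to\hat E(X)$ into an injective of $\ddd'$, for instance $\hat E(X)=Q^{\Hom(X,Q)}$ with $Q$ an injective cogenerator. It need not be additive. The exact sequence
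\begin{equation}\label{class}
0\lra X\lra i^!\hat E(X)\lra i^!(\hat E(X)/X)\lra TX\lra0,
\end{equation}
whose middle part is $\tau_{\leq1}Ri^!(i_*X)$, defines a class $\chi(\ddd')\in\Ext^2_{\Fun(\ddd,\ddd)}(T,1)$.

\begin{theorem}\label{groth}
Let $\ddd$ be a Grothendieck category and $T:\ddd\to\ddd$ an accessible left exact functor. Then $\chi$ is a bijection from the equivalence classes of square-zero extensions of $\ddd$ by $T$ onto $\Ext^2_{\Fun(\ddd,\ddd)}(T,1)$.
\end{theorem}

The proof takes up the next two subsections.

\subsection{Extensions of the category of injectives}
Put $K(E,F)=\Hom(TE,F)$ for $E,F\in\jjj$. A \emph{linear extension} of $\jjj$ by $K$ is a full functor $p:\jjj'\to\jjj$, the identity on objects, with simply transitive actions of $K(E,F)$ on the fibres of $\jjj'(E,F)\to\jjj(E,F)$. These must satisfy $(g+\beta)(f+\alpha)=gf+p(g)_*\alpha+p(f)^*\beta$. Choosing lifts $f'$ of all morphisms $f$, one gets a cocycle $c$ with $g'f'=(gf)'+c(g,f)$. By \cite[Theorem 2.3]{BW}, this gives a bijection between equivalence classes of linear extensions and $H^2(\jjj,T)$.

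Let $\ddd'$ be an extension by $T$. For $E\in\jjj$, choose an injective hull $E'$ in $\ddd'$. Then $i^!E'$ is an essential extension of $E$ in $\ddd$, so it equals $E$. Every injective $Y$ of $\ddd'$ is a hull of $i^!Y\in\jjj$. The connecting map is an isomorphism $E'/E\cong TE$, natural in $E'$. So there are exact sequences
$$0\lra\Hom(TE,F)\lra\Hom(E',F')\lra\Hom(E,F)\lra0,$$
and $\jjj'(E,F)=\Hom(E',F')$ defines a linear extension of $\jjj$ by $K$. Its equivalence class depends only on that of $\ddd'$.

\begin{lemma}\label{cocycle}
Up to a universal sign, the map \eqref{toBW} takes $\chi(\ddd')$ to the class of $\jjj'$.
\end{lemma}

\begin{proof}
We have to apply the two connecting maps of \eqref{class} to the identity in $H^0(\jjj,1)$. Choose maps $\rho_E:\hat E(E)\to E'$ extending $E\subseteq E'$. The $0$-cochain $i^!\rho_E$ lifts the identity. For $f:E\to F$, the map $f'\rho_E-\rho_F\hat E(f)$ vanishes on $E$, so it induces $\sigma_f:\hat E(E)/E\to F'$. The $1$-cochain $i^!\sigma_f$ extends the coboundary of $i^!\rho$. For $g:F\to G$, we compute on $\hat E(E)$ that
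$$g'\sigma_f-\sigma_{gf}+\sigma_g\hat E(f)=(g'f'-(gf)')\rho_E.$$
By naturality of the connecting map, $\rho_E$ induces the projection $i^!(\hat E(E)/E)\to E'/E\cong TE$ of \eqref{class}. So the coboundary of $i^!\sigma$ comes from $c$.
\end{proof}

\subsection{Reconstruction}
Now let $\jjj'$ be any linear extension of $\jjj$ by $K$. The functor $K(F,-)$ preserves small products, and $K(-,F)$ takes finite sums to products. Comparing the fibres of $p$, we see that small products and finite coproducts of $\jjj$ lift to products and coproducts of $\jjj'$. Since $p$ reflects isomorphisms, it follows that $\jjj'$ is additive and that $p$ is an additive functor. The action of $\alpha\in K(E,F)$ on $f$ is addition of the morphism $0+\alpha$, as one sees by composing $(f,0+\alpha):E\to F\oplus F$ with the codiagonal. Thus $K$ is the kernel of $p$, and it is an ideal of square zero.

We use Freyd's description of an abelian category with enough injectives \cite{Freyd}. By a $\jjj'$-module we mean a covariant additive functor from $\jjj'$ to abelian groups. Let $\ddd'$ be the opposite of the category of finitely presented $\jjj'$-modules, and let $E'\in\ddd'$ be given by $\jjj'(E,-)$. For $X\in\ddd$ put $h_X=\Hom(X,p(-))$. The functor $X\mapsto h_X$ is exact, and identifies $\ddd\op$ with the finitely presented $\jjj$-modules.

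\begin{lemma}\label{abelian}
The category $\ddd'$ is abelian, and the $E'$ provide enough injectives. The functor $X\mapsto h_X$ is a square-zero extension of abelian categories, with a right adjoint $i^!$ and with tangent functor $T$. The associated linear extension is $\jjj'$.
\end{lemma}

\begin{proof}
There are exact sequences
\begin{equation}\label{rep}
0\lra h_{TE}\lra\jjj'(E,-)\lra h_E\lra0.
\end{equation}
Every $h_X$ is finitely generated, so $h_E$ is finitely presented over $\jjj'$. Hence so is every $h_X$. The finitely generated submodules of $h_X$ are again of this form, so $h_X$ is coherent. Coherent modules form an abelian subcategory closed under extensions. By \eqref{rep}, representable modules are coherent, and therefore all finitely presented modules are. This proves the first claim.

The $h_X$ are exactly the finitely presented modules killed by $K$, so $\ddd$ is closed under subobjects and quotients. For $M$ finitely presented, $M/KM$ is finitely presented, hence so is $KM$, and both are killed by $K$. The functor $M\mapsto M/KM$ is the required $i^!$. The sequence \eqref{rep} says that $i^!E'=E$ and $E'/E=TE$. So the tangent functor agrees with $T$ on $\jjj$. Since both are left exact, this isomorphism extends uniquely to $\ddd$. The last claim is the Yoneda lemma.
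\end{proof}

\begin{lemma}\label{AB5}
The category $\ddd'$ is Grothendieck, and $\ddd$ is closed under coproducts in $\ddd'$.
\end{lemma}

\begin{proof}
Finitely presented modules preserve the products of $\jjj'$, so these are also products in $\ddd'$. Every object of $\ddd'$ is the kernel of a map between objects of $\jjj'$, so $\ddd'$ is complete. Let $Q$ be an injective cogenerator of $\ddd$. A nonzero $Y\in\ddd'$ has $i^!Y\neq0$, so $Q'$ is an injective cogenerator of $\ddd'$. A subobject of $Y$ is determined by the set of maps $Y\to Q'$ killing it, so $\ddd'$ is well-powered. By the special adjoint functor theorem, $\ddd'$ is cocomplete. The left adjoint $i_*$ preserves colimits.

Let $(Y_j)$ be a filtered diagram in $\ddd'$. We claim that $R^n\lim\Hom(Y_j,Q')=0$ for $n>0$. If the $Y_j$ lie in $\ddd$, these groups are computed by applying $\Hom(-,Q)$ to the bar complex $\bigoplus_{j_0\to\dots\to j_n}Y_{j_0}$. That complex is a resolution of $\colim\, Y_j$, because filtered colimits are exact in $\ddd$. The general case follows from the exact sequence of diagrams $0\to i^!Y_j\to Y_j\to Y_j/i^!Y_j\to0$. Therefore $\Hom(\colim\, Y_j,Q')=\lim\Hom(Y_j,Q')$ is an exact functor of the diagram. Since $Q'$ is an injective cogenerator, filtered colimits are exact in $\ddd'$.

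It remains to find generators. The functor $i^!$ preserves injectives, so for $G,X\in\ddd$ the Grothendieck spectral sequence gives an exact sequence
$$0\lra\Ext^1_{\ddd}(G,X)\lra\Ext^1_{\ddd'}(G,X)\lra\Hom(G,TX)\lra\Ext^2_{\ddd}(G,X).$$
Let $G$ run over a set of generators of $\ddd$. Choose $\kappa$ such that $\ddd$ is locally $\kappa$-presentable, and such that $T$ and all the $\Ext^n_{\ddd}(G,-)$ preserve $\kappa$-filtered colimits. This is possible because $T$ is accessible and $D(\ddd)$ is presentable. By the exact sequence, $\Ext^1_{\ddd'}(G,-)$ preserves $\kappa$-filtered colimits of objects of $\ddd$.

Let $Y\in\ddd'$ and $g:G\to Y/i^!Y$. Pulling back along $g$ gives an extension of $G$ by $i^!Y$. By the above, it is the pushout of an extension $Y_g$ of $G$ by a $\kappa$-presentable object of $\ddd$. So there is a map $Y_g\to Y$ covering $g$. The images of these maps and of the maps $G\to i^!Y$ add up to $Y$. Hence the extensions of the objects $G$ by $\kappa$-presentable objects of $\ddd$ generate $\ddd'$. Up to isomorphism they form a set.
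\end{proof}

\begin{proof}[Proof of Theorem \ref{groth}]
By Lemmas \ref{abelian} and \ref{AB5}, every linear extension of $\jjj$ by $K$ comes from a square-zero extension by $T$. Conversely, let $\ddd'$ be such an extension, with linear extension $\jjj'$. The functor $Y\mapsto\Hom(Y,(-)')$ identifies $\ddd'$ with the opposite of the category of finitely presented $\jjj'$-modules. It takes $i_*X$ to $h_X$, and $0\to E\to E'\to TE\to0$ to \eqref{rep}. So an equivalence of linear extensions induces an equivalence of extensions by $T$. Thus $\ddd'\mapsto\jjj'$ is a bijection from equivalence classes of extensions by $T$ onto $H^2(\jjj,T)$. We conclude by Proposition \ref{kan} and Lemma \ref{cocycle}.
\end{proof}

In particular, by Theorem \ref{large}, for every small exact category $\ccc$ the group $HML^2(\ccc)$ classifies the square-zero extensions of $\Lex(\ccc)$ by the identity functor.

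\subsection{Small abelian categories}
Let $\ccc$ be small abelian, so that $\Lex(\ccc)=\Ind(\ccc)$. Biadditive bisheaves on $\ccc$ are the same as left exact functors $\ccc\to\Ind(\ccc)$. These are the same as left exact endofunctors of $\Ind(\ccc)$ which are \emph{finitary}, that is, preserve filtered colimits. We use the standard fact that $\Ext^n_{\Ind(\ccc)}(G,-)$ is finitary for $G\in\ccc$.

Let $\ccc\subseteq\ccc'$ be a square-zero extension. Then $\Ind(\ccc)\subseteq\Ind(\ccc')$ consists of the quotients of coproducts of objects of $\ccc$, and it is closed under subobjects, quotients and coproducts. Write $Y\in\Ind(\ccc')$ as a quotient of a coproduct of objects of $\ccc'$. Then we see that $Y$ is an extension of two objects of $\Ind(\ccc)$. So we have a square-zero extension of Grothendieck categories. Its tangent functor takes $X$ to the sheafification of $G\mapsto\Ext^1_{\Ind(\ccc')}(G,X)$, for $G\in\ccc$, and hence is finitary. We call it the \emph{tangent bisheaf} of $\ccc'$, and define extensions by $T$ and their equivalences as before.

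\begin{theorem}\label{small}
Let $\ccc$ be a small abelian category and $T$ a biadditive bisheaf on $\ccc$. Then $\chi$ is a bijection from the equivalence classes of square-zero extensions of $\ccc$ by $T$ onto $\Ext^2_{\Sn}(T,I)$.
\end{theorem}

\begin{proof}
Put $\ddd=\Ind(\ccc)$. By Corollary \ref{thh} and Proposition \ref{kan} with $\kappa=\omega$, we have $\Ext^2_{\Sn}(T,I)=\Ext^2_{\Fun(\ddd,\ddd)}(T,1)$. A small abelian category $\ccc'$ is recovered from $\Ind(\ccc')$ as its category of finitely presented objects. By Theorem \ref{groth}, it therefore suffices to show that every extension $\ddd'$ of $\ddd$ by the finitary functor $T$ comes from a square-zero extension of $\ccc$.

First, $i^!$ is finitary. Indeed, let $Y=\colim\, Y_j$ be a filtered colimit, and put $Y_0=\colim\, i^!Y_j$. The connecting maps $Y_j/i^!Y_j\to T(i^!Y_j)$ are monomorphisms. As $T$ is finitary, their colimit is the connecting map $Y/Y_0\to TY_0$. This is then a monomorphism too, which means that $i^!Y=Y_0$. It follows that the objects of $\ccc$ are finitely presented in $\ddd'$.

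In the last part of the proof of Lemma \ref{AB5} we may take $G\in\ccc$ and $\kappa=\omega$. So $\ddd'$ is generated by extensions of two objects of $\ccc$, and in particular it is locally finitely generated. A finitely generated subobject of an object of $\ccc$ lies in $\ddd$, and hence in $\ccc$. So the objects of $\ccc$ are coherent in $\ddd'$. The coherent objects form an abelian subcategory $\ccc'$ closed under extensions (see \cite[\S 1]{Herzog}). It contains the generators, so $\ddd'=\Ind(\ccc')$.

Finally, $\ccc=\ccc'\cap\ddd$ is closed under subobjects and quotients in $\ccc'$. Every object of $\ccc'$ is a quotient of an extension of two objects of $\ccc$, and so is itself such an extension.
\end{proof}

\begin{remark}
The notion of a square-zero extension of small abelian categories is self-dual. Apply Theorem \ref{small} to $\ccc\op$, and let $i^*:\Pro(\ccc')\to\Pro(\ccc)$ be the left adjoint of $i_*$. We find that extensions with a given right exact functor $L_1i^*\circ i_*:\ccc\to\Pro(\ccc)$ are classified by the truncation of $Li^*\circ i_*$, viewed as a class in $\Ext^2_{\Fun(\ccc,\Pro(\ccc))}(1,L_1i^*\circ i_*)$. This is the class proposed in \cite[\S 5]{KL}.
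\end{remark}

\begin{example}
Let $\ccc$ consist of the finite dimensional $\Fp$-vector spaces, and let $T=I$. By \eqref{fls} there are $p$ extensions. The zero class is given by finite modules over $\Fp[\epsilon]/\epsilon^2$. The others are given by finite $\Z/p^2$-modules, with the $p-1$ possible identifications of the tangent bisheaf.
\end{example}

\section{Discussion}\label{sec.disc}

We end with some comments on the scope of the results.

The category $\Sn$ is asymmetric, but the derived category $D_{\add}(\Sn)$ is not: by Theorem \ref{absolute} it is $\ppp_{\Sph}\loc$, whose definition treats the two variables alike. The identification does not preserve $\Z$-linear structures. The category $\ppp_{\Sph}$ has one for each variable, and Theorem \ref{nonlinear} shows that in general no $\Z$-linear structure is compatible with composition. That theorem concerns the monoidal $\infty$-category. We do not exclude that an unrelated monoidal dg category has an equivalent monoidal homotopy category. Nor do we give a formula on cochains for the bracket of Corollary \ref{bracket}.

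In the linear case, condition (T) is necessary for the comparison with all coefficients. We do not claim that it is necessary for the single equivalence $\CC_{\ex}(\ccc)\simeq\RHom_{\Sb}(I,I)$. When (T) fails, the category $\eee$ of Theorem \ref{dg} depends on a resolution, although the subcategory of $D^+(\eee)$ described there does not.

Finally, Section \ref{sec.sq} treats a single square-zero step. One expects the obstructions to further steps to lie in degree three and to be governed by the $E_2$-structure. We have not proved this, and Theorem \ref{nonlinear} suggests that a $\Z$-linear dg Lie algebra will not suffice for the purpose.

\end{document}
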